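\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\s}{\sigma}
\newcommand{\der}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}

\title{A short proof of the degree bound for inverse automorphisms of
the Weyl algebras and polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A=A_n\otimes P_m$ be the tensor product of a {\em Weyl algebra}
and a {\em polynomial algebra} over a field $K$. In characteristic
zero, Bavula proved that {\em $\deg \s^{-1}\leq (\deg \s)^{2n+m-1}$
for every $\s\in\Aut_K(A)$}; the case $n=0$ is Gabber's inequality.
We prove this in a few lines, over {\em any} field, by comparing the
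growth of the two sides of the bijection $A/Au\to A/A\s(u)$. The
proof uses no generic coordinates, no field extensions and no
reduction to prime characteristic. With one more step it applies to
{\em monomorphisms} and to other filtered algebras.

{\em Mathematics subject classification 2020: 16S32, 16W20, 16W70,
14R10.}
\end{abstract}

\section{Introduction}

We begin with {\bf notation}. Unless we say otherwise, $K$ is an
arbitrary field. The algebra $A:=A_n\otimes P_m$ is generated over
$K$ by $x_1,\ldots,x_s$, where $s:=2n+m\geq 1$. Its relations say
that $[x_{n+i},x_i]=1$ for $i=1,\ldots,n$ and that all other pairs of
generators commute. The ordered monomials
$x^\alpha:=x_1^{\alpha_1}\cdots x_s^{\alpha_s}$, $\alpha\in\N^s$, form
a basis of $A$. The {\em degree} of $a=\sum\lambda_\alpha x^\alpha$ is
the largest $|\alpha|:=\alpha_1+\cdots+\alpha_s$ with
$\lambda_\alpha\neq0$, and $\deg 0:=-\infty$. For a $K$-algebra
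endomorphism $\s$ of $A$, put $\deg\s:=\max_j\deg\s(x_j)$.

{\bf The degree of $\s^{-1}$}. Our aim is a simple proof of the
following theorem.

\begin{theorem}\label{main}
{\rm (Bavula \cite[Theorems 1.2 and 3.3]{Bav}, for
${\rm char}\,K=0$.)} Every $\s\in\Aut_K(A_n\otimes P_m)$ satisfies
$$\deg\s^{-1}\leq(\deg\s)^{2n+m-1}.$$
\end{theorem}

The proof is in Section \ref{DEG}. The only fact about $A$ that it
takes for granted is that the $x^\alpha$ form a basis.

{\bf Earlier proofs}. For $n=0$ the theorem is known as Gabber's
inequality. It has been proved by algebraic geometry \cite{BCW},
\cite{RW}, by Perron's theorem on algebraic dependence \cite{Pl}, and
by a product formula for minimal polynomials \cite{Yu}. The two proofs
closest to ours are the following.

$(i)$ Bavula \cite{Bav} makes a generic linear change of generators,
which has to respect the relations of $A$, so that the degree of
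$\s^{-1}(x_j)$ becomes its degree $e$ in a single variable. He then
finds in $A/Ax_j$ a free module of rank $e$ over the subalgebra
generated by $s-1$ of the elements $\s(x_i)$, and bounds this rank by
comparing Hilbert polynomials.

$(ii)$ Lauritzen and Thomsen \cite[Section 4.1]{LT} give an elementary
proof for $n=0$. They pass to an infinite field and make
$\s^{-1}(x_j)$ monic by a linear change of variables. Using
integrality and irreducibility, they identify its degree with the
degree of a field extension, which they bound by counting dimensions.
They deduce the case $m=0$ by reducing to prime characteristic and
restricting $\s$ to the centre \cite[Theorem 2.5]{LT}; this use of the
centre goes back to Tsuchimoto \cite{Ts}.

{\bf The idea of the proof}. Both arguments first convert the degree
into a {\em rank} over a subalgebra and then count dimensions. The
conversion is most of the work, and it can be left out. In the
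original coordinates, the degree of an element $u$ is already the
{\em multiplicity} of the module $A/Au$, and $\s$ maps $A/Au$
bijectively onto $A/A\s(u)$. So a single count, applied to this
bijection, proves the theorem for all $n$, $m$ and $K$ at once.

The idea of counting dimensions in $A/Ax_j$ is Bavula's. The formula
for the multiplicity of $A/Au$ is the familiar computation of the
Hilbert polynomial of a hypersurface \cite[Proposition I.7.6]{Ha}.
Our contribution is the observation that these two suffice.

{\bf Monomorphisms}. Since no subalgebra has to be chosen, the
argument extends easily. In Section \ref{MON} we show that {\em
$\deg u\leq(\deg\s)^{s-1}\deg\s(u)$ for every injective endomorphism
$\s$ of $A$ and every $u\neq0$}. We also refine this bound in terms of
the individual degrees $\deg\s(x_j)$, and prove it for enveloping
algebras.

{\bf The inversion formula}. The paper \cite{Bav} also gives a formula
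for $\s^{-1}$. We do not need it for Theorem \ref{main}. For
completeness, Section \ref{INV} contains a direct verification of it,
based on an identity from \cite{Bavp}, and a remark on how it should
be evaluated when $n,m\geq1$.

\section{The Degree of the Inverse Automorphism}\label{DEG}

This section contains the whole proof of Theorem \ref{main}, followed
by its version over reduced rings.

Interchanging two adjacent letters of a word in $x_1,\ldots,x_s$
changes it by a scalar multiple of a shorter word. Hence
$x^\alpha x^\beta$ is $x^{\alpha+\beta}$ plus terms of lower degree.
So the top degree parts of elements of $A$ multiply as commutative
polynomials do, and
\begin{equation}\label{add}
\deg(ab)=\deg a+\deg b,\qquad a,b\in A.
\end{equation}
For $i\geq 0$, the space $F_i:=\{a\in A\mid\deg a\leq i\}$ has
dimension $\binom{i+s}{s}$.

\medskip

{\it Proof of Theorem \ref{main}}. Let $0\neq u\in A$ and $e:=\deg u$,
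and let $H_u(i)$ be the dimension of the image of $F_i$ in $A/Au$. Let
$i\geq e$. By (\ref{add}), $F_i\cap Au=F_{i-e}u\simeq F_{i-e}$, and so
\begin{equation}\label{hilb}
H_u(i)=\binom{i+s}{s}-\binom{i-e+s}{s}
=\deg u\cdot\frac{i^{s-1}}{(s-1)!}+O(i^{s-2}).
\end{equation}
Let $d:=\deg\s\geq 1$. Since $\s(Au)=A\s(u)$, the automorphism $\s$
induces a $K$-linear bijection $A/Au\to A/A\s(u)$. Since
$\s(F_i)\subseteq F_{di}$, it follows that
$$H_u(i)\leq H_{\s(u)}(di).$$
Apply (\ref{hilb}) to both sides, divide by $i^{s-1}/(s-1)!$ and let
$i\to\infty$. The result is
$$\deg u\leq d^{s-1}\deg\s(u).$$
For $u=\s^{-1}(x_j)$ this reads $\deg\s^{-1}(x_j)\leq d^{s-1}$. $\Box$

\medskip

The passage to reduced rings is the usual one, see \cite{CWY} and
\cite[Corollary 3.4]{Bav}. As Theorem \ref{main} holds in every
characteristic, the ring need not contain $\mathbb{Q}$ (for $m=0$ this
is \cite[Theorem 2.5]{LT}).

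\begin{corollary}\label{red}
Theorem \ref{main} remains true if $K$ is any nonzero reduced
commutative ring.
\end{corollary}

{\it Proof}. Let $\lambda$ be the coefficient of $x^\alpha$ in
$\s^{-1}(x_j)$, where $|\alpha|>(\deg\s)^{s-1}$. For each prime ideal
$\mathfrak{p}$ of $K$, the maps $\s$ and $\s^{-1}$ induce mutually
inverse automorphisms over the field of fractions of
$K/\mathfrak{p}$, and the first has degree at most $\deg\s$. By
Theorem \ref{main}, $\lambda\in\mathfrak{p}$. Thus $\lambda$ is
nilpotent, and so $\lambda=0$. $\Box$

\section{The Degree Bound for Monomorphisms of Filtered
Algebras}\label{MON}

In this section we drop the assumption that $\s$ is surjective. The
map $A/Au\to A/A\s(u)$ may then have a kernel, so we compare two
filtrations of $A/Au$ instead.

A {\em degree function} on a $K$-algebra $R$ is a map
$v:R\to\N\cup\{-\infty\}$ such that
\begin{enumerate}
\item $v(a)=-\infty$ iff $a=0$, and $v(ab)=v(a)+v(b)$ for all
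$a,b\in R$;
\item for each $i\in\mathbb{Z}$, the set
$R^v_i:=\{a\in R\mid v(a)\leq i\}$ is a subspace of finite dimension,
denoted $h_v(i)$.
\end{enumerate}
The function $h_v$ is nondecreasing and vanishes for $i<0$. For a
fixed $s>0$, put $\vol(v):=\lim_{i\to\infty}h_v(i)/i^s$ if this limit
exists and is finite.

\begin{theorem}\label{two}
Let $v$ and $w$ be degree functions on $R$ for which $\vol(v)$ and
$\vol(w)$ are defined. Let $\s$ be an injective $K$-algebra
endomorphism of $R$ such that $v(\s(a))\leq w(a)$ for all $a\in R$.
Then, for all $0\neq u\in R$,
$$w(u)\vol(w)\leq v(\s(u))\vol(v).$$
\end{theorem}

{\it Proof}. As $\s$ is injective, $v':=v\circ\s$ is a degree function
and $h_{v'}\leq h_v$. Let $e:=w(u)$ and $c:=v'(u)$. We have
$R^w_i\cap Ru=R^w_{i-e}u$ and $R^{v'}_i\cap Ru=R^{v'}_{i-c}u$. So the
inclusion $R^w_i\subseteq R^{v'}_i$, read in $R/Ru$, gives
$$h_w(i)-h_w(i-e)\leq h_{v'}(i)-h_{v'}(i-c).$$
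Sum over $i=0,\ldots,N$. Both sides telescope, and we obtain the
middle inequality in
$$e\,h_w(N-e)\leq\sum_{k=0}^{e-1}h_w(N-k)
\leq\sum_{k=0}^{c-1}h_{v'}(N-k)\leq c\,h_v(N).$$
Divide by $N^s$ and let $N\to\infty$. $\Box$

\begin{corollary}\label{mono}
Let $\s$ be an injective $K$-algebra endomorphism of
$A=A_n\otimes P_m$, and let $d_j:=\deg\s(x_j)$. Then, for all
$0\neq u\in A$,
$$\deg u\leq\frac{d_1\cdots d_s}{\min_j d_j}\,\deg\s(u)
\leq(\deg\s)^{s-1}\deg\s(u).$$
In particular, $\deg\s^{-1}\leq d_1\cdots d_s/\min_jd_j$ if $\s$ is an
automorphism.
\end{corollary}

{\it Proof}. By injectivity, all $d_j\geq1$. Let $v:=\deg$, and let
$w(\sum\lambda_\alpha x^\alpha)$ be the largest value of
$\sum_j d_j\alpha_j$ with $\lambda_\alpha\neq0$. The argument for
(\ref{add}) shows that $w$ is a degree function, and (\ref{add}) gives
$v(\s(a))\leq w(a)$. The number $h_w(i)$ counts the lattice points of
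the simplex $\{t\in\mathbb{R}_{\geq0}^s\mid\sum_j d_jt_j\leq i\}$, so
$\vol(w)=1/(s!\,d_1\cdots d_s)$, while $\vol(v)=1/s!$. By Theorem
\ref{two},
$$(\min_jd_j)\deg u\leq w(u)\leq d_1\cdots d_s\deg\s(u).\;\;\;\Box$$

{\it Remark}. For $n=0$, Corollary \ref{mono} is a known consequence
of Perron's theorem, cf.\ \cite{Pl}.

\begin{corollary}\label{env}
Let $U$ be the enveloping algebra of a Lie algebra with basis
$x_1,\ldots,x_s$ over $K$, with degrees taken in the
Poincar\'e--Birkhoff--Witt basis $\{x^\alpha\}$. If $\s$ is an
injective $K$-algebra endomorphism of $U$, then
$\deg u\leq(\deg\s)^{s-1}\deg\s(u)$ for all $0\neq u\in U$. In
particular, $\deg\s^{-1}\leq(\deg\s)^{s-1}$ for all $\s\in\Aut_K(U)$.
\end{corollary}

{\it Proof}. By the Poincar\'e--Birkhoff--Witt theorem, ${\rm gr}\,U$
is a polynomial algebra in $s$ variables. So $v:=\deg$ is a degree
function with $\vol(v)=1/s!$. Let $d:=\deg\s\geq1$ and $w:=d\cdot v$.
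Then $v(\s(a))\leq w(a)$ and $\vol(w)=d^{-s}\vol(v)$, and Theorem
\ref{two} gives the result. $\Box$

\section{The Inversion Formula}\label{INV}

In this section ${\rm char}\,K=0$, and we check Bavula's formula on
monomials. The binomial identity that we use appears in
\cite[Section 2]{Bavp}, and we claim no novelty for the verification.

Let $\der_1,\ldots,\der_s$ be the commuting derivations of $A$ with
$\der_i(x_j)=\delta_{ij}$. For $\s\in\Aut_K(A)$, let $x_i':=\s(x_i)$,
and let $\der_i':=\s\der_i\s^{-1}$ be the partial derivatives with
respect to the $x_i'$. Put
$$\phi_i':=\sum_{k\geq0}\frac{(-x_i')^k}{k!}(\der_i')^k,\qquad
\phi_\s:=\phi_s'\cdots\phi_1'.$$

\begin{theorem}\label{inv}
{\rm \cite[Theorem 2.4]{Bav}}. For all $a\in A$,
$$\s^{-1}(a)=\sum_{\alpha\in\N^s}
\phi_\s\Big(\frac{(\der')^\alpha}{\alpha!}a\Big)x^\alpha.$$
\end{theorem}

{\it Proof}. Write $\phi_i$ and $\phi$ for the maps $\phi_i'$ and
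$\phi_\s$ of the identity automorphism, so that
$\phi_i'=\s\phi_i\s^{-1}$. If $\alpha_1=\cdots=\alpha_{i-1}=0$, then
\begin{equation}\label{bin}
\phi_i(x^\alpha)=\sum_{k}(-1)^k\binom{\alpha_i}{k}x^\alpha
=\delta_{\alpha_i,0}\,x^\alpha.
\end{equation}
Using this for $i=1,\ldots,s$ in turn, we see that $\phi(b)$ is the
constant term of $b\in A$. So the coefficient of $x^\alpha$ in
$\s^{-1}(a)$ is $\phi(\der^\alpha\s^{-1}(a))/\alpha!$. Being a scalar,
it equals its image under $\s$, which is
$\phi_\s((\der')^\alpha a)/\alpha!$. $\Box$

\medskip

{\it Remark}. To use the formula, one must express the $\der_i'$
without $\s^{-1}$. For $i\leq n$ we have $\der_i'=\ad x_{n+i}'$ and
$\der_{n+i}'=-\ad x_i'$, since the two sides agree on
$x_1',\ldots,x_s'$. Next, $\s$ restricts to an automorphism of the
centre $P_m$, so the matrix $J$ with entries
$J_{lk}:=\der_{2n+k}(x_{2n+l}')$ is invertible over $P_m$. The
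derivation
$$D_j:=\sum_{k=1}^m(J^{-1})_{kj}\,\der_{2n+k}$$
is the one given by the determinant in \cite[(6)]{Bav}. It satisfies
$D_j(x_{2n+l}')=\delta_{jl}$, so it agrees with $\der_{2n+j}'$ {\em on
$P_m$}. It need not agree with $\der_{2n+j}'$ on all of $A$: if
$n=m=1$ and $(x_1',x_2',x_3')=(x_1+x_3,x_2,x_3)$, then $D_1=\der_3$
but $\der_3'=\der_3-\der_1$.

It is enough to project to the centre first. By (\ref{bin}), the map
$\psi:=\phi_{2n}'\cdots\phi_1'$ sends $A$ onto $P_m$. It commutes with
each $\der_{2n+j}'$, because $\der_{2n+j}'(x_i')=0$ for $i\leq 2n$.
So, for $\alpha=(\beta,\gamma)\in\N^{2n}\times\N^m$, the coefficient
in Theorem \ref{inv} equals
$$\phi_s'\cdots\phi_{2n+1}'\,\frac{D^\gamma}{\gamma!}\,
\psi\Big(\frac{(\der')^\beta}{\beta!}a\Big).$$
Here each $\phi_{2n+j}'$ is applied to an element of $P_m$, and so it
may be computed with $D_j$ in place of $\der_{2n+j}'$.

\end{document}
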